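\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}

\title[Fusion categories of given rank]{Fusion categories of given rank and the rational part of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the Frobenius--Perron dimension of a fusion category of rank $r$ is at most $(2\kappa)^{B(r)}$, where $\kappa$ is the largest rational integer dividing its dimension and $B(r)$ is explicit. No pivotal structure is assumed, and the bound does not involve the number field generated by the dimension. A refined form of the bound shows that each rank contains only finitely many fusion categories whose Frobenius--Perron dimension has odd prime degree. For spherical categories whose dimension has odd norm we obtain the same conclusion in degree two, with an explicit bound.
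\end{abstract}
\maketitle

\section{Introduction}

We work over $\BC$ and follow the conventions of \cite{ENO}. A fusion category $\cC$ has a rank, a Grothendieck ring $K(\cC)$, a global dimension $\dim(\cC)$ and a Frobenius--Perron dimension $\FPdim(\cC)$. Both dimensions are algebraic integers.

After classifying the categories of rank 2, Ostrik \cite{O1} asked whether each rank contains only finitely many fusion categories. By Ocneanu rigidity \cite{ENO}, this amounts to bounding $\FPdim(\cC)$ in terms of the rank. Such a bound is known for pivotal categories of rank 3 \cite{O3} and rank 4 \cite{DPP}. In arbitrary rank it is known in the following cases.
\begin{itemize}
\item When $\FPdim(\cC)$ is an integer \cite[Proposition 8.38]{ENO}. The proof is Landau's argument \cite{L}, which Etingof applied to Hopf algebras in the appendix to \cite{O1}.
\item For modular categories \cite{BNRW}, and more generally for braided and $G$-crossed braided categories \cite{JMNR}.
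\end{itemize}
The method of \cite{BNRW} rests on the $S$-unit theorem. It is ineffective, and it needs a bound on all primes dividing the norm of $\dim(\cC)$.

We show that only the rational divisors of the dimension have to be controlled. Let $\kappa(\cC)$ be the largest positive integer dividing $\dim(\cC)$ in the ring of algebraic integers. For example, the Fibonacci category has $\kappa=1$. The Haagerup category, whose dimension is $3\sqrt{13}$ times a unit, has $\kappa=3$.

We will in fact use a smaller invariant. Call an algebraic number $z$ \emph{almost integral} if $v(z)>-1$ for every prime $p$ and every valuation $v$ of $\overline{\BQ}$ with $v(p)=1$. Such numbers form a Galois stable additive group. Each irreducible representation $E$ of $K(\cC)\otimes\BC$ has a formal codegree $f_E$, see Section 2.1. Put $E$ and $E'$ in the same \emph{class} if $f_E/f_{E'}\in\BQ$, and define the \emph{mass} of a class $\lambda$ by
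$$m_\lambda=\sum_{E\in\lambda}\frac{\dim E}{f_E}.$$
Let $\delta(\cC)$ be the least positive integer such that $\delta(\cC)(m_\lambda-\sigma(m_\lambda))$ is almost integral for all $\lambda$ and all $\sigma\in\Gal(\overline{\BQ}/\BQ)$. Finally, put
$$\gamma(n)=(6n^2)^{1+\log_2n},\qquad B(r)=(8r\gamma(r))^r.$$

{\bf Main Theorem.} Every fusion category $\cC$ of rank $r\ge2$ satisfies
$$\FPdim(\cC)\le(2\delta(\cC))^{B(r)}\le(2\kappa(\cC))^{B(r)}.$$

So Ostrik's question is equivalent to bounding $\kappa$ in terms of the rank. Once this is done, the units, the ramified primes and the number field are all bounded effectively. If $\FPdim(\cC)\in\BZ$ then $\delta(\cC)=1$, so the theorem contains the result of \cite{ENO} quoted above.

We also obtain finiteness statements with no hypothesis on $\kappa$ or $\delta$. Each of them allows infinitely many number fields.

{\bf Theorem 1.1.} Fix $r\ge 2$.

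(a) There are only finitely many fusion categories of rank $r$ whose Frobenius--Perron dimension has odd prime degree over $\BQ$.

(b) Let $\cC$ be spherical of rank $r$. Assume that $\dim(\cC)$ has odd norm and that $\FPdim(\cC)$ has prime degree, possibly 2. Then $\FPdim(\cC)\le r^{4^{r^2}}$.

Part (a) covers all cubic dimensions. Part (b) covers the class containing the Haagerup category. In Section 3 we also show that the global dimensions of categories with bounded $\kappa$ form a discrete set. Discreteness without this restriction is an open problem, see \cite{O4,S}.

The closest earlier work is Schopieray's recent paper \cite{S}. He bounds the character sums $\sum_\sigma\chi(\sigma)/\sigma(\dim(\cC))$ in terms of the conductor of $\chi$, and uses the bound to determine the possible dimensions below $\sqrt5$. Our Lemma 2.2 is a version of his estimate for all formal codegrees. We add a gap principle for conductors (Lemma 2.3), and a way to run Landau's argument on the \emph{largest} conjugates of the codegrees (Section 2.4). Theorem 1.1(a) also uses a theorem of Corvaja and Zannier \cite{CZ}. Theorem 1.1(b) comes from an analogue of the Brauer--Fowler count of involutions \cite{BF}. The Galois symmetry behind it was used by Gannon \cite{G} for modular data of odd order.

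{\bf Remark.} We do not answer Ostrik's question in general. The difficulty that remains can be seen already for the rings $X^2=1+nX$ of \cite{O1}. There $\delta$ is, up to a factor 2, the largest $b$ with $b^2\mid n^2+4$. So the Main Theorem by itself does not exclude the solutions of a Pell equation $n^2+4=cb^2$ with fixed $c$.

\section{Proof of the Main Theorem}

The reciprocals of the formal codegrees are entries of the $S$-matrix of a Drinfeld center. This forces their Fourier components on the Galois group to decay with the conductor. We show that a number with this property, with nonzero trace and small denominator, cannot be very small. We then apply this to a sum formed from the smallest mass in each Galois orbit.

\subsection{Formal codegrees are entries of the $S$-matrix}
Let $\tau:K(\cC)\to\BZ$ be the coefficient of $\be$. The formal codegrees are defined by
\begin{equation}\label{tau}
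\tau=\sum_E\frac{\Tr_E}{f_E},\qquad\mbox{so that}\qquad\sum_E\frac{\dim E}{f_E}=1.
\end{equation}
We use the following facts from \cite{O2,O3}.
\begin{itemize}
\item The $f_E$ are positive algebraic integers, and the Galois group permutes the $E$ with $f_{\sigma E}=\sigma(f_E)$.
\item The largest codegree is $\FPdim(\cC)$, and every codegree divides $\dim(\cC)$.
\item The codegrees and $\dim(\cC)$ are $d$-numbers: each differs from its conjugates by units.
\end{itemize}
In particular, the valuation of $\dim(\cC)$ is the same at all places over $p$, and it is less than $v_p(\kappa(\cC))+1$. Hence every $\kappa(\cC)/f_E$ is almost integral, and $\delta(\cC)\le\kappa(\cC)$.

For a central element $u\in K(\cC)$ let $\psi_E(u)$ be the scalar by which it acts on $E$.

Assume for the moment that $\cC$ is spherical. Let $F:Z(\cC)\to\cC$ be the forgetful functor and let $I$ be its adjoint. We give $K(Z(\cC))\otimes\BC$ the orthonormal basis $e_Z$ of simple objects. Let $S$ be the $S$-matrix of $Z(\cC)$ divided by $\dim(\cC)$. Let $T=\diag(\theta_Z)$ be the matrix of twists, and let $N$ be its order. We need three known results.

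(1) The matrix $S$ is symmetric, with entries in $\BQ(\zeta_N)$. The assignment
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
defines a unitary representation $\rho$ of $SL_2(\BZ/N)$, see \cite{NS2}.

(2) For $a\in(\BZ/N)^\times$ let $\sigma_a(\zeta_N)=\zeta_N^a$ and $G_a=\rho(\diag(a,a^{-1}))$. Then $G_a$ is a signed permutation matrix, and $\sigma_a(S)=G_aS=SG_a^{-1}$, see \cite[Theorem II]{DLN}.

(3) For each $E$ there is a simple object $Y_E$ of $Z(\cC)$ with trivial twist such that $S_{Y_E,Z}=\psi_E(FZ)/f_E$ for all $Z$, see \cite[Theorems 2.5 and 2.13]{O3}. In particular $S_{Y_E,\be}=1/f_E$.

For $\sigma=\sigma_a$ write $G_a^{-1}e_\be=\epsilon_\sigma e_{V_\sigma}$, where $\epsilon_\sigma=\pm1$ and $V_\sigma$ is simple. Then (2) and (3) give
\begin{equation}\label{gal}
\sigma(S_{Z,\be})=\epsilon_\sigma S_{Z,V_\sigma},\qquad \psi_E(FV_\sigma)=\epsilon_\sigma\frac{f_E}{\sigma(f_E)}.
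\end{equation}

An arbitrary fusion category $\cC$ has a sphericalization $\tilde\cC$, of dimension $2\dim(\cC)$ \cite[Remark 3.1]{ENO}. The forgetful map $K(\tilde\cC)\to K(\cC)$ is onto, and the pullback of $E$ has formal codegree $2f_E$ \cite[proof of Corollary 2.14]{O3}. So for every $\cC$ and every $\sigma$ there is an object of $\cC$ whose class $u_\sigma$ is central and satisfies
\begin{equation}\label{u}
\psi_E(u_\sigma)=\epsilon_\sigma f_E/\sigma(f_E)\quad\mbox{for all }E.
\end{equation}

{\bf Lemma 2.1.} The field $L=\BQ(\FPdim(\cC))$ is abelian of degree at most $r$, and it contains all formal codegrees of $\cC$.

{\bf Proof.} The codegrees are cyclotomic by (1) and (3). The conjugates of $\FPdim(\cC)$ are codegrees, so there are at most $r$ of them. Suppose that $\sigma$ fixes $\FPdim(\cC)$. Then \eqref{u} gives $\FPdim(u_\sigma)=1$, so $u_\sigma$ is the class of an invertible object. Hence each $f_E/\sigma(f_E)$ is a positive root of unity, and equals 1. \sq

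\subsection{The Fourier components decay}
Let $L$ be any abelian number field, of degree $n$ and with Galois group $G$. For $y\in L$ and a character $\chi$ of $G$ put
$$y^\chi=\frac1n\sum_{g\in G}\overline{\chi(g)}\,g(y),\qquad\mbox{so that}\qquad g(y)=\sum_\chi\chi(g)y^\chi.$$
Let $c(\chi)$ be the product of the primes $p>n$ dividing the conductor of $\chi$.

{\bf Lemma 2.2} (cf.\ \cite[Lemma 4.1 and Theorem 5.1]{S}). If $f\in L$ is a formal codegree of a fusion category, then $|(1/f)^\chi|\le2c(\chi)^{-1/2}$ for all $\chi$.

{\bf Proof.} By passing to $\tilde\cC$, it is enough to prove the estimate without the factor 2 for spherical $\cC$. Let $f=f_E$. The component vanishes unless $\chi$ factors through $\Gal(\BQ(f)/\BQ)$, so we may regard $\chi$ as a character of $(\BZ/N)^\times$. Put
$$w=\frac1{\varphi(N)}\sum_a\overline{\chi(a)}\,G_a^{-1}e_\be.$$
Then $\|w\|\le1$ and $G_aw=\overline{\chi(a)}w$. Also $Tw=w$, because the diagonal matrices normalize $\langle t\rangle$. By (2) and (3) we have $(1/f)^\chi=\langle Sw,e_{Y_E}\rangle$. Since $e_{Y_E}$ is fixed by $T$, it suffices to bound $\|PSw\|$, where $P$ is the orthogonal projection onto the vectors fixed by $T$.

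The group $SL_2(\BZ/N)$ is the product of its factors $SL_2(\BZ/p^k)$. Accordingly $S=\prod S_p$, $T=\prod T_p$ and $P=\prod P_p$, and operators attached to different primes commute. Each $P_pS_p$ has norm at most 1.

Let $p\mid c(\chi)$. The order of $\chi$ is less than $p$, so the $p$-component of $\overline\chi$ is a nontrivial character $\eta$ of $(\BZ/p)^\times$. Let $x$ be any vector fixed by $T_p$ on which the diagonal torus of $SL_2(\BZ/p^k)$ acts through $\eta$. For $j$ prime to $p$ we have, in $SL_2(\BZ/p^k)$,
$$s^{-1}t^js=t^{-1/j}\,\diag(-1/j,-j)\,s\,t^{-1/j}.$$
Therefore $\langle T_p^jS_px,S_px\rangle=\overline{\eta(-j)}\langle S_px,x\rangle$. The values of $\eta$ sum to zero, so
$$\Big\|\frac1p\sum_{j=0}^{p-1}T_p^jS_px\Big\|^2=\frac{\|x\|^2}p.$$
The projection $P_p$ sends this average to $P_pS_px$. Hence $\|P_pS_px\|\le p^{-1/2}\|x\|$.

The operators $P_\ell S_\ell$ with $\ell\ne p$ preserve the conditions imposed on $x$. So we may apply the estimate for each $p\mid c(\chi)$ in turn, and we get $\|PSw\|\le c(\chi)^{-1/2}$. \sq

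\subsection{A number with decaying components is not small}
We keep the notation of Section 2.2.

{\bf Lemma 2.3.} Let $y\in L$ have nonzero trace. Assume that $qy$ is almost integral for a positive integer $q$. Assume also that $|y^\chi|\le Ac(\chi)^{-1/2}$ for all $\chi$, where $A\ge1$. Then
$$|y|\ge\Lambda^{-\gamma(n)},\qquad\mbox{where}\quad\Lambda=2\cdot4^nn^2qA.$$

{\bf Proof.} For $z\ge1$ let $X_z$ be the group generated by the characters with $c(\chi)\le z$, and let $L_z\subset L$ be the corresponding subfield. Put
$$y_z=\sum_{\chi\in X_z}y^\chi=\frac{\Tr_{L/L_z}(y)}{[L:L_z]}\in L_z.$$
This number has the same trace from $L$ to $\BQ$ as $y$, so it is nonzero. All its conjugates have absolute value at most $nA$.

The number $nqy_z$ is almost integral. At a prime unramified in $L_z$ its valuations are integers, and so they are nonnegative. Hence $nqby_z$ is an algebraic integer, where $b$ is the product of the primes ramified in $L_z$. The primes up to $n$ have product at most $4^n$, and $X_z$ has at most $n$ elements, so $b\le4^nz^n$. A nonzero algebraic integer has norm at least 1 in absolute value. This gives
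$$|y_z|\ge(n^2qAb)^{-n}\ge2(\Lambda z^n)^{-n}.$$

Now put $z_j=\Lambda^{(6n^2)^j}$ for $j\ge0$. The groups $X_{z_j}$ increase and have order at most $n$. So $X_{z_j}=X_{z_{j+1}}$ for some $j\le\log_2n$. For this $j$, every character outside $X_{z_j}$ has $c(\chi)>z_{j+1}$. Since $z_j\ge\Lambda$, we obtain
$$|y-y_{z_j}|\le nAz_{j+1}^{-1/2}\le\Lambda z_j^{-3n^2}\le(\Lambda z_j^n)^{-n}.$$
Hence $|y|\ge(\Lambda z_j^n)^{-n}\ge z_{j+1}^{-1}\ge\Lambda^{-\gamma(n)}$. \sq

\subsection{The codegrees are bounded one orbit at a time}
Let $\cC$ have rank $r\ge2$. Put $\delta=\delta(\cC)$ and $\gamma=\gamma(r)$. Let $L$ be the field of Lemma 2.1, with degree $n\le r$ and Galois group $G$.

{\bf Lemma 2.4.} Let $J$ be a proper Galois stable subset of the set of irreducible representations of $K(\cC)$. Let $M\ge2\delta$ be such that $f_E\le M$ for all $E\in J$. Then there is a Galois orbit outside $J$ all of whose codegrees are at most $M^{8r\gamma}$.

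{\bf Proof.} The product $\Pi=\prod_{E\in J}f_E$ is a positive integer, and $\Pi\le M^r$. The number
$$c=\sum_{E\notin J}\frac{\dim E}{f_E}=1-\sum_{E\in J}\frac{\dim E}{f_E}$$
is positive, and $\Pi c\in\BZ$.

For each class $\lambda$ not contained in $J$ put
$$m'_\lambda=\sum_{E\in\lambda\setminus J}\frac{\dim E}{f_E}.$$
The group $G$ permutes these classes, and $g(m'_\lambda)=m'_{g\lambda}$. In each orbit $O$ choose a class $\lambda_O$ for which $m'_\lambda$ is smallest, and put
$$y=\sum_O|O|\,m'_{\lambda_O}.$$

We check the hypotheses of Lemma 2.3. First, $\Tr_{L/\BQ}(y)=nc\ne0$. Second,
$$n(y-c)=\sum_O|O|\sum_{g\in G}\big(m'_{\lambda_O}-g(m'_{\lambda_O})\big),$$
and each $\Pi(m_\lambda-m'_\lambda)$ is an algebraic integer. So $qy$ is almost integral for $q=n\delta\Pi$. Third, $y$ is a sum of $\sum_{E\notin J}\dim E\le r$ reciprocals of codegrees, counted with repetition. So by Lemma 2.2 we may take $A=2r$.

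With these values, $\Lambda\le4^{r+1}r^4\delta M^r\le M^{7r-2}$, and Lemma 2.3 gives $y\ge M^{-(7r-2)\gamma}$. Hence some $E\in\lambda_O\setminus J$ satisfies
$$f_E\le rM^{(7r-2)\gamma}\le M^{8r\gamma}.$$
The number $f_Em'_{\lambda_O}$ is rational, by the definition of a class. So for every $g\in G$,
$$\frac{g(f_E)}{f_E}=\frac{m'_{\lambda_O}}{m'_{g\lambda_O}}\le1.$$
Thus the whole orbit of $E$ satisfies the bound. \sq

We start with $J=\emptyset$ and $M=2\delta$, and apply Lemma 2.4 repeatedly. After at most $r$ steps all codegrees are bounded by $(2\delta)^{(8r\gamma)^r}$. One of them is $\FPdim(\cC)$. Since $\delta\le\kappa(\cC)$, this proves the Main Theorem. \sq

\section{Applications}

\subsection{Dimensions with bounded $\kappa$ are discrete}
The next statement has no hypothesis on the rank.

{\bf Corollary 3.1.} For all real $d$ and $k$ there are only finitely many fusion categories with $\dim(\cC)\le d$ and $\kappa(\cC)\le k$.

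{\bf Proof.} Sphericalization doubles both dimensions and at most doubles $\kappa$. So we may assume that $\cC$ is spherical. Then $D=\dim(\cC)$ and its conjugates are formal codegrees.

The degree $n$ of $D$ satisfies $D\ge n/(1+(n-1)^{3/4})$, see \cite[Corollary 5.3 and the proof of Lemma 7.2]{S}. So $n$ is bounded. Apply Lemmas 2.2 and 2.3 to $y=1/\sigma(D)$, with $q=\kappa(\cC)$ and $A=2$. This gives
$$\sigma(D)\le(4^{n+1}n^2k)^{\gamma(n)}\quad\mbox{for all }\sigma.$$
Hence $D$ lies in a finite set. Each value is the dimension of only finitely many spherical fusion categories \cite[Theorem 1.1.1]{O4}. \sq

\subsection{A large Grothendieck ring is far from a maximal order}
The Main Theorem gives an obstruction to categorification that involves only the ring structure.

{\bf Corollary 3.2.} Assume that $K(\cC)$ is commutative of rank $r\ge2$, and has index $\iota$ in the maximal order of $K(\cC)\otimes\BQ$. Then $\FPdim(\cC)\le(2\,r!\,\iota)^{B(r)}$.

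{\bf Proof.} Let $R$ be the factor of $K(\cC)\otimes\BQ$ corresponding to a character $E$. It is a field of degree at most $r$. By \eqref{tau}, the restriction of $\tau$ to $R$ is $x\mapsto\Tr_{R/\BQ}(x/f_E)$. Since $\iota\cO_R\subset K(\cC)$, the number $\iota/f_E$ lies in the inverse different of $R$. At a prime over $p$ with ramification index $e$, the different has valuation less than $1+v_p(e)$ \cite[Ch.~III, \S6]{Se}. So $r!\,\iota/f_E$ is almost integral, and $\delta(\cC)\le r!\,\iota$. \sq

\subsection{Odd prime degree}
We need the following case of \cite[Corollary 1]{CZ}. Let $L$ be a number field and let $\varepsilon>0$. For all but finitely many pairs $(u,v)$ of multiplicatively independent units of $\cO_L$, the ideal $(u-1,v-1)$ has norm at most $\exp(\varepsilon\max(h(u),h(v)))$. Here $h$ is the logarithmic Weil height.

{\bf Proof of Theorem 1.1(a).} Suppose that there is a sequence of such categories with $\FPdim(\cC)\to\infty$. We pass to subsequences freely. So we may assume that the degree $p$ of $L=\BQ(\FPdim(\cC))$ is constant. We may also assume that the representations $E$ are indexed by a fixed set, with fixed dimensions and a fixed Galois action, and that each $1/f_E$ converges.

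We first show that $L$ can be taken constant. All nontrivial characters $\chi$ of $\Gal(L/\BQ)$ have the same conductor. Suppose that $c(\chi)\to\infty$. By Lemma 2.2, conjugate numbers $1/f_E$ then have the same limit. So the set $J$ of those $E$ for which the limit is positive is Galois stable. For $E\in J$ the algebraic integers $f_E$ have bounded degree and bounded conjugates, so we may assume that they are constant. Passing to the limit in \eqref{tau} gives $\sum_{E\in J}\dim E/f_E=1$. Hence $J$ contains every $E$, and $\FPdim(\cC)$ is bounded, a contradiction. Therefore $L$ is unramified outside a fixed finite set, and we may assume that it is constant.

Let $\sigma$ restrict to a generator of $\Gal(L/\BQ)$. By \eqref{u}, the elements $u_\sigma$ and $u_{\sigma^2}$ act on all $E$ in a class $\lambda$ by the same scalars. These scalars are units, and we denote them by $\psi_\lambda(u_\sigma)$ and $\psi_\lambda(u_{\sigma^2})$. For classes $\lambda\ne\mu$ choose $E\in\lambda$ and $E'\in\mu$, and put $x=f_{E'}/f_E$ and $w=\sigma(x)/x$. Then
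$$\frac{\psi_\lambda(u_\sigma)}{\psi_\mu(u_\sigma)}=w,\qquad\frac{\psi_\lambda(u_{\sigma^2})}{\psi_\mu(u_{\sigma^2})}=w\,\sigma(w).$$

The unit $w$ is totally positive of norm 1. It is different from 1, because $x\notin\BQ$. So the $\BQ[\sigma]$-module it generates in $\cO_L^\times\otimes\BQ$ is isomorphic to $\BQ(\zeta_p)$. Since $p$ is odd, $w$ and $w\sigma(w)$ are multiplicatively independent. All conjugates of the codegrees lie in $[1,\FPdim(\cC)]$, so both units have height $O(\log\FPdim(\cC))$. By \cite{CZ}, the ideal
$$\mathfrak a_{\lambda\mu}=(w-1,\ w\sigma(w)-1)$$
has norm $\FPdim(\cC)^{o(1)}$.

Fix $\lambda$, and for each $\mu\ne\lambda$ choose $v_\mu\in\{u_\sigma,u_{\sigma^2}\}$. The element
$$\prod_{\mu\ne\lambda}\big(v_\mu-\psi_\mu(v_\mu)\big)\in K(\cC)\otimes\cO_L$$
acts by zero on every $E\notin\lambda$. Applying $\tau$ and using \eqref{tau}, we get
$$m_\lambda\prod_{\mu\ne\lambda}\big(\psi_\lambda(v_\mu)-\psi_\mu(v_\mu)\big)\in\cO_L.$$
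As the $v_\mu$ vary, these products generate the ideal $\prod_{\mu\ne\lambda}\mathfrak a_{\lambda\mu}$. So $\delta(\cC)$ is at most the product of the norms of all the $\mathfrak a_{\lambda\mu}$, which is $\FPdim(\cC)^{o(1)}$. This contradicts the Main Theorem. \sq

\subsection{Odd dimension}
Let $\cC$ be spherical, and assume that $\dim(\cC)$ has odd norm. Then $N$ is odd by the Cauchy theorem \cite[Theorem 3.9]{BNRW}. Let $\sigma=\sigma_2^{-1}$, so that $\sigma(\theta_Z^2)=\theta_Z$ for all $Z$.

{\bf Lemma 3.1.} The object $FV_\sigma$ is the direct sum of the self-dual simple objects of $\cC$, each taken once. The number of these objects is
\begin{equation}\label{bf}
\sum_E\dim E\cdot\frac{f_E}{\sigma(f_E)^2}.
\end{equation}

{\bf Proof.} Let $X$ be a simple object of $\cC$. By \eqref{tau} and (3),
$$[FZ:X]=\tau(FZ\cdot X^*)=\sum_E\Tr_E(X^*)S_{Y_E,Z}.$$
So the class of $I(X)$ is $Sw$, for a vector $w$ with $Tw=w$. The relation $STS=T^{-1}ST^{-1}$ then gives $STI(X)=T^{-1}I(X)$.

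By \cite[Theorem 4.1]{NS1}, the second Frobenius--Schur indicator of $X$ is
$$\nu_2(X)=\sum_ZS_{\be,Z}\,\theta_Z^2\,[FZ:X].$$
It equals $\pm1$ if $X$ is self-dual, and 0 otherwise. Apply $\sigma$ and use \eqref{gal}:
$$\nu_2(X)=\epsilon_\sigma\langle STI(X),e_{V_\sigma}\rangle=\epsilon_\sigma\theta_{V_\sigma}^{-1}[FV_\sigma:X].$$
Thus $[FV_\sigma:X]=|\nu_2(X)|$, which is the first claim. The number of self-dual simple objects is therefore $\tau(FV_\sigma\cdot FV_\sigma^*)$. By \eqref{tau} and \eqref{gal}, this equals \eqref{bf}. \sq

{\bf Lemma 3.2.} If $\sigma$ acts trivially on $L=\BQ(\FPdim(\cC))$, then $L=\BQ$.

{\bf Proof.} In this case \eqref{gal} gives $\FPdim(V_\sigma)=1$, so $V_\sigma$ is invertible. By \eqref{gal} again, $\sigma$ fixes every $S_{Z,\be}^2$.

The category $Z(\cC)$ is spherical, its dimension has odd norm, and its formal codegrees are the numbers $S_{Z,\be}^{-2}$. By Lemma 3.1, applied to $Z(\cC)$, it has exactly $\sum_ZS_{Z,\be}^2=1$ self-dual simple object.

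For every Galois automorphism $g$, the column of $S$ indexed by $V_g$ is real, by \eqref{gal}. So $V_g$ is self-dual, and hence $V_g=\be$. Then \eqref{gal} shows that $g$ fixes all codegrees of $\cC$. \sq

{\bf Proof of Theorem 1.1(b).} Since $L$ has prime degree, Lemma 3.2 shows that $\sigma$ generates $\Gal(L/\BQ)$. This is all that we use below.

The terms of \eqref{bf} are positive and their sum is at most $r$. So $rf_E\le(r\sigma(f_E))^2$ for all $E$. Since $\sigma$ has order at most $r$ on $L$, any two conjugate codegrees $f,f'$ satisfy
$$rf'\le(rf)^{2^{r-1}}.$$

Let $J$ be a proper Galois stable set of representations whose codegrees are at most $M$, where $M\ge r$. As in Lemma 2.4, we have $\sum_{E\notin J}\dim E/f_E\ge M^{-r}$. So some $E\notin J$ has $f_E\le rM^r$, and all conjugates of $f_E$ are at most
$$(r^2M^r)^{2^{r-1}}\le M^{4^r}.$$
Starting from $J=\emptyset$ and $M=r$, we exhaust all representations in at most $r$ steps. Hence $\FPdim(\cC)\le r^{4^{r^2}}$. \sq

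\end{document}
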